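\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}
\title{Rounding without Clusters for Capacitated $k$-Center and $k$-Supplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An, Bhaskara and Svensson gave a $9$-approximation algorithm for the capacitated $k$-center problem by rounding the standard LP relaxation along a tree of disjoint clusters. We round the same LP by a sweep through overlapping neighborhoods, and obtain three improvements. First, the factor $9$ holds for the more general capacitated $k$-supplier problem, where the best previous factor was $11$. Second, $k$-center with uniform hard capacities admits a $5$-approximation, improving on the factor $6$ of Khuller and Sussmann. Third, $k$-center with arbitrary soft capacities admits a $7$-approximation, improving on $9$. Each of the three factors is exactly the integrality gap of the LP on connected threshold graphs.

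For $k$-center with capacities that are both hard and non-uniform, we obtain a new proof of the factor $9$, but not a smaller factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the $k$-center problem we place $k$ centers in a metric space so that the farthest point is as close to a center as possible. The $k$-supplier problem is the generalization in which the clients and the candidate facilities are given as two separate sets. Without capacities, both have long been understood: the best possible approximation factors are $2$ and $3$, respectively~\cite{Gon85,HS85,HS86}. Once each center can serve only a limited number of clients, the problems stop being local. A small shortage in one place may have to be met by spare capacity far away, through a long chain of reassignments.

The first results concerned \emph{uniform} capacities. Bar-Ilan, Kortsarz and Peleg~\cite{BKP93} gave a $10$-approximation for $k$-center, which Khuller and Sussmann~\cite{KS00} improved to $6$. The latter paper also obtained the factor $5$ for uniform \emph{soft} capacities, where several centers may be opened at one point. (Under \emph{hard} capacities, the standard version, each point hosts at most one center.)

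For non-uniform capacities, Cygan, Hajiaghayi and Khuller~\cite{CHK12} showed that the standard LP relaxation has a constant integrality gap once the threshold graph is split into connected components. They obtained a large constant for hard capacities and $11$ for soft ones, and they showed that a factor below $3$ is NP-hard to achieve. An, Bhaskara and Svensson~\cite{ABS13} (see also the journal version with Chekuri, Gupta and Madan~\cite{ABCGMS15}) reduced the rounding to tree instances. This gave the factor $9$ for $k$-center and $11$ for $k$-supplier, and their rounding applies to soft capacities as well. Later work added outliers and lower bounds~\cite{CK14,DHHL17}. To our knowledge, none of the factors $6$, $9$ and $11$ has been improved since.

\paragraph{Our main results and proof outline.}
Our first theorem extends the main theorem of~\cite{ABS13} from $k$-center to $k$-supplier with no loss in the factor.

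\begin{theorem}\label{thm:supplier}
The $k$-supplier problem with arbitrary hard capacities has a $9$-approximation algorithm.
\end{theorem}

For $k$-center, we improve the known factor when the capacities are uniform, and when they are soft and arbitrary.

\begin{theorem}\label{thm:uniform}
The $k$-center problem with uniform hard capacities has a $5$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:soft}
The $k$-center problem with arbitrary soft capacities has a $7$-approximation algorithm.
\end{theorem}

All three algorithms are deterministic and round the standard LP. No rounding of this LP can do better.

\begin{theorem}\label{thm:gap}
On connected threshold graphs, the integrality gaps of the standard LP for the problems of Theorems~\ref{thm:supplier}, \ref{thm:uniform} and~\ref{thm:soft} are exactly $9$, $5$ and $7$, respectively.
\end{theorem}

The LP opens at least one unit of facilities in the neighborhood of every client. The algorithm of~\cite{ABS13} uses this fact only for a family of disjoint neighborhoods, and its longest assignments run between two sibling clusters. We use the fact for every client. We order the clients so that every prefix is connected, and retire them from last to first. When a client retires, the fractional openings that no remaining client sees must be served. To serve them, we look at the neighborhood of a nearby remaining client. If enough of it is still unserved, we can fill a new center. Otherwise, enough of it is already served for the retiring openings to take its place in existing centers. No center is ever left partly empty, so exactly $k$ are opened.

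Two things can go wrong. First, an opening of high capacity might displace one that sits in a center of low capacity. We prevent this through the order, which is grown as in Prim's algorithm~\cite{Prim57}, always towards the lowest capacity. With soft capacities nothing more is needed (Section~\ref{sec:soft}). Second, with hard capacities, the facility that we want to open may be open already. We therefore keep a closed facility in reserve for every leftover. This is simple for uniform capacities (Section~\ref{sec:uniform}). For $k$-supplier we need both ideas, together with an operation that relocates a facility held in reserve (Section~\ref{sec:supplier}). Section~\ref{sec:gaps} gives the lower bounds.

Several ingredients come from earlier work. Passing leftovers towards a root by reassignment appears in~\cite{KS00,CHK12,ABS13}. Lemma~\ref{lem:pre} is from~\cite{CHK12} and Lemma~\ref{lem:hall} is from~\cite{ABS13}. Our relocation step adapts the delegates and deferred decisions of~\cite{ABS13}. Cutting a sorted list into unit groups is the device of Shmoys and Tardos~\cite{ST93}, and the lower-bound instances are variants of those in~\cite{CHK12}.

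\paragraph{What remains open.}
The statement one would most like is a $7$-approximation for $k$-center with arbitrary \emph{hard} capacities, which would match the integrality gap lower bound of~\cite{CHK12}. We do not prove it, and the best factor for that problem remains $9$. Section~\ref{sec:future} identifies the step at which our argument needs soft capacities.

\section{Preliminaries}\label{sec:prelim}

An instance of \emph{capacitated $k$-supplier} consists of clients $\calC$, facilities $\calF$, a metric on $\calC\cup\calF$, capacities $L:\calF\to\mathbb{Z}_{\ge0}$ and an integer $k$. We must open at most $k$ centers at facilities and assign every client to a center, with at most $L(f)$ clients for a center at $f$. The goal is to minimize the largest assignment distance, and $\OPT$ denotes the optimum. The centers form a set under hard capacities and a multiset under soft ones. \emph{Capacitated $k$-center} is the case $\calC=\calF=V$.

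\paragraph{Reduction to connected graphs.}
For a threshold $\tau$, the graph $G_{\le\tau}$ joins a client and a facility whose distance is at most $\tau$. For $k$-supplier we take it to be bipartite. For $k$-center it is a graph on $V$ with a loop at every vertex. In such a graph $G$, we write $d$ for the shortest-path distance and $N(v)$ for the set of neighbors of $v$; thus $v\in N(v)$ for $k$-center. The standard relaxation $\LP_k(G)$ asks for nonnegative $x,y$ with
\[
\boxed{
\begin{array}{rcll}
\sum_{f\in\calF}y_f&=&k;&\\[.5ex]
x_{fv}&\le&y_f,&\forall v\in\calC,\ f\in N(v);\\[.5ex]
\sum_{v\in N(f)}x_{fv}&\le&L(f)\,y_f,&\forall f\in\calF;\\[.5ex]
\sum_{f\in N(v)}x_{fv}&=&1,&\forall v\in\calC.
\end{array}}
\]
For hard capacities we also require $y\le\mathbf 1$. The \emph{integrality gap on connected threshold graphs} is the largest optimum, in the metric $d$, over connected graphs $G$ for which $\LP_k(G)$ is feasible.

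\begin{lemma}[Cygan et al.~\cite{CHK12}]\label{lem:pre}
Suppose that, for connected $G$ and $k\le|\calC|$, a solution of $\LP_k(G)$ can be rounded in polynomial time to $k$ centers that serve all clients within distance $\rho$ in $G$. Then there is a $\rho$-approximation algorithm.
\end{lemma}
\begin{proof}
Try every client--facility distance $\tau$. For each component $G_i$ of $G_{\le\tau}$ that contains a client, find the least integer $k_i$, at most the number of its clients, for which $\LP_{k_i}(G_i)$ is feasible. When $\tau=\OPT$, these integers exist and sum to at most $k$. Take the least $\tau$ with this property and round each component. The result has value at most $\rho\tau\le\rho\cdot\OPT$.
\end{proof}

From now on $G$ is connected, and $(x,y)$ is a rational solution of $\LP_k(G)$.

\paragraph{Grains.}
Let $M$ be a common denominator of the numbers $y_f$.

\begin{definition}
Each facility $f$ is the \emph{site} of $My_f$ \emph{grains}, each of \emph{weight} $L(f)$. A weight of $w$ represents a \emph{load} of $w/M$. The \emph{ball} $B(v)$ of a client $v$ is the set of grains whose sites lie in $N(v)$.
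\end{definition}

Distances to a grain are measured to its site. There are $kM$ grains, and each lies in some ball. The LP constraints give $|B(v)|\ge M$ for every client $v$. Under hard capacities, a site has at most $M$ grains. The next lemma is the distance-$r$ transfer lemma of~\cite{ABS13} in this language.

\begin{lemma}[An et al.~\cite{ABS13}]\label{lem:hall}
Let $S$ be a multiset of centers. Suppose that the load of each grain can be divided among centers of $S$ within distance $r$ of it, without exceeding any capacity. Then the clients can be assigned to $S$ within distance $r+1$, in polynomial time.
\end{lemma}
\begin{proof}
For $U\subseteq\calC$, the LP constraints and the hypothesis give
\[
|U|\le\sum_{f\in N(U)}L(f)y_f\le\sum_{s\in S:\,d(s,U)\le r+1}L(s).
\]
This is Hall's condition, so a bipartite matching gives the assignment.
\end{proof}

\paragraph{Filling and pushing.}
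In our algorithms every center \emph{holds} exactly $M$ grains from the moment it is opened. A grain that no center holds is \emph{loose}. When no loose grain is left, exactly $k$ centers are open. A center respects its capacity if none of its grains has weight greater than that capacity.

To \emph{push} a loose grain $g\notin B(u)$ into $B(u)$ is to choose a held grain $g'\in B(u)$, give its place to $g$, and make $g'$ loose. Since $|B(u)|\ge M$, we have the following.

\begin{observation}\label{obs:push}
Let $P$ be a set of loose grains disjoint from $B(u)$. If $P\cup B(u)$ contains fewer than $M$ loose grains, then all of $P$ can be pushed into $B(u)$.
\end{observation}

We process the clients in some order, and call a grain \emph{exposed} as long as it lies in the ball of an unprocessed client.

Although $M$ may be exponentially large, it has polynomially many bits. The algorithms store only how many grains of each site belong to each center or named set, and they move grains in bulk. Thus they run in polynomial time.

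\section{Algorithm for Soft Capacities}\label{sec:soft}

Theorem~\ref{thm:soft} follows from Lemmas~\ref{lem:pre} and~\ref{lem:hall} together with the following lemma.

\begin{lemma}\label{lem:soft}
For $k$-center with soft capacities, we can open $k$ centers in polynomial time so that every grain is held by a center within distance $6$ whose capacity is at least the weight of the grain.
\end{lemma}

Let $\lambda(v):=\max_{f\in N(v)}L(f)$. Choose $v_1$ arbitrarily. For $i=2,\dots,n$, let $v_i$ minimize $\lambda$ among the vertices outside $\{v_1,\dots,v_{i-1}\}$ that have a neighbor in this set. Let $a_i$, the \emph{anchor} of $v_i$, be such a neighbor, and let $s_i$ be a vertex of maximum capacity within distance $2$ of $a_i$. The order is chosen for the sake of the following claim.

\begin{claim}\label{cl:soft}
If $2\le i\le j$ and $N(a_i)\cap N(a_j)\ne\emptyset$, then $L(s_j)\ge\lambda(v_i)$.
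\end{claim}
\begin{proof}
Take $f\in N(a_i)\cap N(a_j)$. The walk $a_i,f,a_j,v_j$ starts in $\{v_1,\dots,v_{i-1}\}$ and ends outside this set. Its first vertex $z$ outside the set was a candidate when $v_i$ was chosen, so $\lambda(z)\ge\lambda(v_i)$. Moreover, $z\in\{f,a_j,v_j\}\subseteq N(a_j)$. Hence $N(z)$ lies within distance $2$ of $a_j$, and $L(s_j)\ge\lambda(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
Let $Z_i:=B(v_i)\setminus\bigcup_{j<i}B(v_j)$. These sets partition the grains, and $Z_i$ is disjoint from $B(a_i)$. For $i=n,n-1,\dots,2$, process $v_i$ as follows.
\begin{enumerate}
\item While $Z_i\cup B(a_i)$ contains at least $M$ loose grains, open a center at $s_i$ and give it $M$ of them, taking those of $Z_i$ first.
\item Push the remaining loose grains of $Z_i$ into $B(a_i)$, using Observation~\ref{obs:push}.
\end{enumerate}
After this step all grains of $Z_i$ are held. They are no longer exposed, so they never move again. At the end, all loose grains lie in $B(v_1)$, and their number is a multiple of $M$. We give them to centers at a vertex of maximum capacity in $N(v_1)$.

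The grains of $Z_i\cup B(a_i)$ lie within distance $2$ of $a_i$. They are therefore within distance $4$ of $s_i$ and have weight at most $L(s_i)$. It remains to check the pushes. Suppose that $g\in Z_i$ displaces $g'\in B(a_i)$. Since $g'$ is exposed, it has never been pushed. So it was given to its center when that center was opened, at some $s_j$ with $j\ge i$ and $g'\in B(a_j)$. Then
\[
d(g,s_j)\le d(g,a_i)+d(a_i,g')+d(g',a_j)+d(a_j,s_j)\le2+1+1+2=6.
\]
The weight of $g$ is at most $\lambda(v_i)$, which is at most $L(s_j)$ by Claim~\ref{cl:soft}.
\end{proof}

\section{Algorithm for Uniform Hard Capacities}\label{sec:uniform}

With uniform capacities we may ignore weights and open centers at the anchors themselves, but each vertex can be opened only once. By Lemmas~\ref{lem:pre} and~\ref{lem:hall}, the following lemma implies Theorem~\ref{thm:uniform}.

\begin{lemma}\label{lem:uniform}
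For $k$-center with uniform hard capacities, we can open $k$ distinct vertices in polynomial time so that every grain is held by a center within distance $4$.
\end{lemma}
\begin{proof}
Order the vertices so that every prefix is connected, and call the first one the root. The \emph{parent} of any other vertex is its earliest neighbor. This defines a spanning tree. We process the vertices in reverse order. By the choice of parents, the grains at a child of $u$ stop being exposed exactly when $u$ is processed, and no grandchild of $u$ is adjacent to $u$. The step for $u$ opens vertices only in the subtree of $u$. Between steps we maintain two invariants.
\begin{enumerate}[(U1)]
\item Every held grain is within distance $4$ of its center, and within distance $1$ if it is exposed.
\item Let $c$ be a processed vertex whose parent is unprocessed. Then every loose grain in the subtree of $c$ lies at $c$ or at a child of $c$, and fewer than $M$ lie at children. If $c$ is open, then none lies at a child, and $c$ has a closed child $t(c)$. If $c$ is closed and some loose grain lies at a child, then $c$ has a closed proper descendant $t(c)$ within distance $2$.
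\end{enumerate}
Until the parent of $c$ is processed, other steps open no vertex in the subtree of $c$ and move no grain whose site is a proper descendant of $c$. So it suffices to establish (U2) at the end of the step for $c$.

Consider the step for a vertex $u$ other than the root. The \emph{parcel} of a child $c$ is the set of loose grains in its subtree. Loose grains at grandchildren of $u$ are called \emph{deep}. A parcel has fewer than $2M$ grains, and we call $c$ \emph{big} if its parcel has more than $M$. By (U2), a big child is closed and $t(c)$ exists. From the parcel of each big child $c$, set aside a group $\Gamma_c$ of $M$ grains that includes all of its deep grains.

Let $X$ be the union of what is left of the parcels. Each child contributes at most $M$ grains to $X$, and all of $X$ is within distance $2$ of $u$. Form $j:=\lfloor|X|/M\rfloor$ groups of $M$ grains from $X$, using the deep grains first, and let $R$ be the remainder. There are two cases.

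\medskip\noindent\emph{Case 1: $R$ contains no deep grain.}
For every big child $c$, open $t(c)$ and give it $\Gamma_c$, which is within distance $3$. Every child $c$ now offers a closed vertex of its subtree within distance $2$ of $u$: itself if it is closed, and $t(c)$ if it is open. At least $\lceil|X|/M\rceil$ vertices are offered. Open $j$ of them for the $j$ groups; the distances are at most $4$. If $R\neq\emptyset$, then an offered vertex is left over, and it becomes $t(u)$. The vertex $u$ stays closed. No grain assigned in this step remains exposed, so both invariants hold.

\medskip\noindent\emph{Case 2: $R$ contains a deep grain.}
Then the $j$ groups consist of deep grains, and $X$ has more than $jM$ deep grains. Hence at least $j+1$ children contribute deep grains to $X$. These children are closed and not big. Open $j$ of them for the $j$ groups, and let another one be $t(u)$. For every big child $c$, open $c$ itself and give it $\Gamma_c$. The only grains of $B(u)$ assigned so far in this step lie at big children and are held at their own sites. Thus every held grain of $B(u)$ is still within distance $1$ of its center.

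If $R\cup B(u)$ contains at least $M$ loose grains, open $u$, give it all of $R$, and fill it with loose grains of $B(u)$. Its exposed grains are within distance $1$, no loose grain is left below $u$, and $t(u)$ is a closed child of $u$.

Otherwise, leave $u$ closed and push the deep grains of $R$ into $B(u)$, using Observation~\ref{obs:push}. Each of them ends within distance $2+1+1=4$ of its center and is not exposed. At most $|R|<M$ loose grains remain below $u$, all at children of $u$. In both situations the invariants hold.

\medskip
At the root we proceed as in Case~1, except that we add the root's own loose grains to $X$ and let the root offer itself. Now $X$ consists of all loose grains outside the groups $\Gamma_c$. Hence $|X|$ is a multiple of $M$, and no loose grain remains.
\end{proof}

\section{Algorithm for Capacitated $k$-Supplier}\label{sec:supplier}

In this section $G$ is bipartite, and the capacities are hard and arbitrary. Theorem~\ref{thm:supplier} follows from Lemma~\ref{lem:pre} and the next lemma.

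\begin{lemma}\label{lem:supplier}
We can find in polynomial time $k$ distinct facilities that serve all clients within distance $9$.
\end{lemma}

We may assume that the capacities are distinct. To arrange this, add distinct positive amounts to them, of total less than $1$, before defining the weights. Hall's condition for the perturbed capacities implies Hall's condition for the original integers. By Lemma~\ref{lem:hall}, it is therefore enough to assign all loads within distance $8$.

\paragraph{Resources.}
The algorithm works with virtual facilities, which we call \emph{resources}. An \emph{ordinary} resource has a capacity and a set of sites called its \emph{reach}. It can absorb any load from its reach, up to its capacity. It is \emph{located at} $f$ if its reach is the set of sites within distance $8$ of $f$. Initially each facility $f$ is a resource of capacity $L(f)$ located at $f$.

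Let $q$ and $p$ be ordinary resources with capacities $\kappa\ge\ell$ and reaches $A$ and $A'$, respectively. \emph{Twinning $q$ with $p$} replaces them by two new resources:
\begin{itemize}
\item $q^-$ is ordinary, with capacity $\ell$ and reach $A$;
\item $q^+$ can absorb any load from $A$ of total at most $\kappa$, of which at most $\kappa-\ell$ comes from outside $A'$.
\end{itemize}
In particular, $q^+$ may be used as an ordinary resource with capacity $\kappa$ and reach $A\cap A'$.

\begin{lemma}\label{lem:twin}
After any sequence of twinnings, the loads absorbed by any $j$ of the current resources can be absorbed by $j$ distinct facilities within distance $8$.
\end{lemma}
\begin{proof}
Undo the twinnings in reverse order. If only one of $q^+$ and $q^-$ is used, then $q$ absorbs its load. If both are used, split the load of $q^+$ into a part of size at most $\kappa-\ell$, containing everything from outside $A'$, and a part of size at most $\ell$. Give the second part to $p$. Give the first part and the load of $q^-$ to $q$. In either case the number of resources used is unchanged.
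\end{proof}

\paragraph{Blocks and their order.}
The \emph{head} of a client is its neighbor of largest capacity, and the clients with a common head form a \emph{block}. Two blocks are \emph{adjacent} if some facility has a neighbor in each. Order the blocks as $K_1,\dots,K_m$: the first is arbitrary, and each later one has the head of smallest capacity among the remaining blocks adjacent to a block already chosen. Let $q_i$ be the head of $K_i$, and let $L_i:=L(q_i)$. The order has the following property:
\begin{equation}\label{eq:valley}
\text{if $h<j\le i$ and $K_h$ is adjacent to $K_i$, then $L_i\ge L_j$.}
\end{equation}

The head $q_i$ has neighbors in at most one block before $K_i$. Indeed, if it had neighbors in $K_h$ and $K_j$ with $h<j<i$, then $L_j>L_i$ by the definition of heads, contradicting~\eqref{eq:valley}.

For $i\ge2$, choose clients $b_i\in K_i$ and $a_i\in K_{h(i)}$ that have a common neighbor, where $h(i)<i$. If $q_i$ has a neighbor in an earlier block, we call $q_i$ \emph{shared}, and we take $a_i$ to be such a neighbor. In all cases $d(q_i,a_i)\le3$.

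\paragraph{Parcels and the schedule.}
The algorithm runs in rounds $i=m,\dots,1$. Round $i$ begins with a \emph{block step}, which processes all clients of $K_i$. For $i\ge2$, this step may leave a \emph{parcel} $P_i$, which is a set of at most $M$ loose grains within distance $3$ of $a_i$. The parcel comes with a \emph{ticket}: an unused resource located at $q_i$, whose capacity $\ell_i\le L_i$ is at least the weight of every grain of $P_i$. The only exposed grains that $P_i$ may contain are grains at $q_i$, when $q_i$ is shared. Conversely, every grain at $q_i$ that is loose at the end of the block step belongs to $P_i$.

The parcel is \emph{light} if $\ell_i\le L_{h(i)}$, and it then waits for block step $h(i)$. Otherwise it is \emph{heavy}, and it is \emph{discharged} in round
\[
j(i):=\min\{j>h(i):L_j\ge\ell_i\}\le i.
\]
The discharges of a round follow its block step, in order of decreasing ticket capacity. If $q_i$ is shared, then $L_i<L_{h(i)}$, so $P_i$ is light. Hence a heavy parcel has no exposed grain.

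\paragraph{Invariants.}
Every center uses its own resource, has a client as its \emph{anchor}, and has $M$ \emph{slots} with one grain in each. We sometimes \emph{trim} a grain: we lower its weight, and permanently assign the removed weight to a center, where it still counts as load from the site of that grain. Between steps we maintain the following.
\begin{enumerate}[(S1)]
\item The resource of every center can absorb its load.
\item Suppose that a center holds an exposed grain. Then it still uses the ordinary resource with which it was opened, the total weight in each slot is at most its capacity, and all of its load comes from within distance $5$ of its anchor. Each exposed grain $g$ that it holds lies in the ball of the anchor and is alone in its slot, and every site within distance $4$ of $g$ is in the reach of the resource.
\item Every loose grain that is not exposed belongs to a waiting parcel.
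\end{enumerate}

\paragraph{Discharging a heavy parcel $P_i$.}
If $P_i\cup B(a_i)$ contains at least $M$ loose grains, open a center with anchor $a_i$ that uses the ticket of $P_i$. Give it all of $P_i$, and fill it with loose grains of $B(a_i)$. Otherwise, push $P_i$ into $B(a_i)$.

\paragraph{Block step $i$.}
Write $q:=q_i$ and $B(K_i):=\bigcup_{v\in K_i}B(v)$. A facility is \emph{released} in this step if $K_i$ is the earliest block in which it has a neighbor. We collect the following \emph{packets}:
\begin{itemize}
\item every light parcel waiting for this step, with its ticket;
\item for every released facility $f\ne q$ that is not the head of an already processed block, the loose grains at $f$, with $f$ as the ticket.
\end{itemize}
List the grains packet by packet, in order of decreasing ticket capacity, and cut the list into consecutive groups of $M$. Give each group the ticket of its first grain. These tickets are distinct, since a packet has at most $M$ grains. Open a center for every full group, using its ticket, with anchor $b_i$. We call these the \emph{group centers}. Let $R_0$ be the last, incomplete group, which may be empty, and let $p$ be its ticket if it is not empty.

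For $i=1$, we also treat the loose grains at $q$ as a packet with ticket $q$, and the algorithm ends after the grouping. For $i\ge2$, let $R$ consist of $R_0$ and the loose grains at $q$. Exactly one of three cases applies.

\begin{enumerate}[(A)]
\item \emph{$|R|>M$.} Then $R_0\ne\emptyset$. Let $\ell$ be the capacity of $p$, and twin $q$ with $p$. Open a center with anchor $b_i$ that uses $q^+$ as an ordinary resource. Give it $R_0$, and fill it with grains at $q$. At most $|R_0|$ grains of $R$ are left, all at $q$. Trim them to weight $\ell$, and place the removed weights in distinct slots occupied by $R_0$. The trimmed grains form $P_i$, with ticket $q^-$.

\item \emph{$|R|\le M$, and $R\cup B(v)$ contains at least $M$ loose grains for some $v\in K_i$.} Open a center with anchor $v$ that uses $q$. Give it $R$, and fill it with loose grains of $B(v)$. There is no parcel.

\item \emph{$R\cup B(v)$ contains fewer than $M$ loose grains for every $v\in K_i$.} Let $\ell$ be the minimum of $L_i$ and the capacities of the centers that hold grains of $B(K_i)$. If $\ell<L_i$, let $s$ be a center attaining the minimum, twin $q$ with the resource of $s$, and let $s$ use $q^+$. Then trim the grains of $R$ to weight at most $\ell$, and give the removed weight to $s$, outside its slots.

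Next, push in two phases. First, each grain of $R\setminus B(K_i)$ came from a parcel $P_{i'}$ with $a_{i'}\in K_i$; push it into $B(a_{i'})$. Second, push each grain of $R\setminus B(b_i)$ into $B(b_i)$. A pushed grain leaves $R$. A displaced grain joins $R$ if its site is released or equals $q$. In that event it is trimmed to weight at most $\ell$, and the removed weight stays in its old slot.

The final set $R\subseteq B(b_i)$ is the parcel $P_i$. Its ticket is $q^-$ if we twinned, and $q$ otherwise.
\end{enumerate}

\paragraph{Analysis.}
The schedule is designed to give the next two claims.

\begin{claim}\label{cl:heavy}
Consider a center opened in case (A) or (B) of a block step $i\ge j$, or by a discharge in a round greater than $j$. If its anchor has a common neighbor with a client of some $K_h$ with $h<j$, then it was opened with capacity at least $L_j$.
\end{claim}
\begin{proof}
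In cases (A) and (B), the anchor lies in $K_i$ and the capacity is $L_i$, so~\eqref{eq:valley} applies. Suppose that the center was opened by discharging $P_i$. Its anchor lies in $K_{h(i)}$, and its capacity is $\ell_i>L_{h(i)}$. If $h(i)\ge j$, then $L_{h(i)}\ge L_j$ by~\eqref{eq:valley}. Otherwise $h(i)<j<j(i)$, and the definition of $j(i)$ gives $L_j<\ell_i$.
\end{proof}

\begin{claim}\label{cl:shared}
If $q_i$ is shared, then no grain at $q_i$ moves between block steps $i$ and $h(i)$.
\end{claim}
\begin{proof}
Let $h:=h(i)$. Among the blocks before $K_i$, only $K_h$ contains a neighbor of $q_i$. So a grain at $q_i$ could be moved only by the discharge of a parcel $P_{i'}$ with $h(i')=h$, in a round $j$ with $h<j\le i$. Then $L_j\ge\ell_{i'}>L_h>L_i$, which contradicts~\eqref{eq:valley}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:supplier}]
We check that every step is well defined and preserves the invariants and the stated properties of parcels.

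\medskip\noindent\emph{Discharges.}
Suppose that $P_i$ is discharged in round $j$. The grains of $B(a_i)$ have weight at most $L_{h(i)}<\ell_i$. The ticket is located within distance $3$ of $a_i$, so it reaches every site within distance $5$ of $a_i$. Thus a newly opened center satisfies (S1) and (S2).

Otherwise, the pushes are possible by Observation~\ref{obs:push}. Let $g\in P_i$ displace $g'\in B(a_i)$ from a center $s$. The grain $g'$ is exposed and $d(g,g')\le4$. By (S2), $g$ is in the reach of $s$ and within distance $5$ of its anchor. If $s$ was opened by an earlier discharge of round $j$, then its capacity is at least $\ell_i$ by the order of the discharges. As we show below, group centers hold no exposed grain after their block step. In every other case, Claim~\ref{cl:heavy} shows that the capacity of $s$ is at least $L_j\ge\ell_i$. So $g$ fits in the slot of $g'$.

\medskip\noindent\emph{Grouping.}
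Before its release, the resource of a facility is used or twinned only if that facility is the head of a processed block. So all tickets are available. A released facility that is the head of a processed block $K_{i'}$ is shared and has $h(i')=i$. By Claim~\ref{cl:shared}, its loose grains all belong to the light parcel $P_{i'}$. Hence the packets contain every loose grain at a released site other than $q$. None of their grains is exposed after this step.

All packet grains and all ticket locations are within distance $4$ of $q$. Every ticket therefore reaches all sites within distance $4$ of $q$. Ticket capacities are at most $L_i$, and by the sorting, the capacity of a group's ticket is at least every weight in the group. Thus the group centers satisfy (S1), and they hold no exposed grain after the step.

\medskip\noindent\emph{Case (A).}
The new center has capacity $L_i$, and it reaches all sites within distance $4$ of $q$, because both $q$ and $p$ do. A slot occupied by $R_0$ carries weight at most $\ell+(L_i-\ell)=L_i$. Every other slot contains just one grain, at $q$. Only these grains can be exposed, and they lie in $B(b_i)$. All load comes from within distance $5$ of $b_i$. So the invariants hold, and $P_i$ is a valid parcel.

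\medskip\noindent\emph{Case (B).}
The new center is located at a neighbor of its anchor $v$. Its grains have weight at most $L_i$ and lie within distance $5$ of $v$. Those that remain exposed lie in $B(v)$, since $B(v)$ contains the grains at $q$. So the invariants hold.

\medskip\noindent\emph{Case (C).}
Each push makes one grain of $R$ held and makes one other grain loose. Hence, for every $v\in K_i$, the number of loose grains in $R\cup B(v)$ stays below $M$, and a held grain of $B(v)$ is always available. A grain pushed in this step is not displaced again: in the first phase it lies outside $B(K_i)$, and in the second phase it lies outside $B(b_i)$.

Let $g$ displace $g'$. In the first phase $d(g,g')\le3+1$. In the second phase both grains lie in $B(K_i)$, so $d(g,g')\le2+2$. If the center was opened before this step, then (S2) shows that $g$ is in the reach with which it was opened and within distance $5$ of its anchor. If it is a group center of this step, then $g$ is in that reach because $d(g,q)\le4$. Let $w'$ be the weight of $g'$ before trimming. The new weight in the slot is at most $\ell+\max\{w'-\ell,0\}=\max\{\ell,w'\}$, which is at most the capacity with which the center was opened.

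It remains to consider the center $s$, when $\ell<L_i$. If $s$ is a group center of this step, then its load lies within distance $4$ of $q$. Otherwise, by (S2), its anchor is adjacent to the site of a grain of $B(K_i)$, and so it is within distance $3$ of $q$. The load in its slots then lies within distance $3+5=8$ of $q$. In both cases the slots carry a load of at most $\ell$, which is in the reach of both twinned resources. The load outside the slots is at most $L_i-\ell$, since $|R|<M$, and it is in the reach of $q$. Therefore $q^+$ can absorb the whole load of $s$.

Moreover, $s$ holds no exposed grain after this step, so (S2) no longer applies to it. This is clear for a group center. For an older center, an exposed grain would lie both in the ball of its anchor and in the ball of a client of an earlier block. Claim~\ref{cl:heavy} with $j=i$ would then give $\ell\ge L_i$, a contradiction.

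The grains at $q$ lie in $B(b_i)$ and are never pushed, so no pushed grain remains exposed. The final set $R$ contains all loose grains at $q$ and at released sites. It has fewer than $M$ grains, each of weight at most $\ell$ and within distance $3$ of $a_i$. Thus $P_i$ is a valid parcel, and (S3) holds.

\medskip\noindent\emph{Conclusion.}
All heavy parcels are discharged before round $1$. In block step $1$, the packets therefore contain every loose grain. The number of loose grains is a multiple of $M$, so all groups are full. We end with $k$ centers that use distinct resources and absorb all load. Lemma~\ref{lem:twin} turns them into $k$ distinct facilities that absorb the load within distance $8$, and Lemma~\ref{lem:hall} completes the proof.
\end{proof}

\section{Matching Integrality Gaps}\label{sec:gaps}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bounds follow from Lemmas~\ref{lem:hall}, \ref{lem:soft}, \ref{lem:uniform} and~\ref{lem:supplier}. For the lower bounds we use a star of gadgets, as in~\cite{CHK12}.

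The graph has a hub $r$ and ten arms. Arm $i$ consists of vertices $u_i,c_i,f_i,f_i'$ and a set $W_i$ of $1497$ further vertices. Its edges are $ru_i$, $u_ic_i$ and $f_if_i'$, together with all edges between $\{f_i,f_i'\}$ and $W_i\cup\{c_i\}$. Let $k=16$, $y_r=1$ and $y_{f_i}=y_{f_i'}=3/4$. Assign $r$ and the vertices $u_i$ to $r$. Assign each of the other $1500$ vertices of arm $i$ half to $f_i$ and half to $f_i'$. This is feasible for the LP whenever $L(r)\ge11$ and $L(f_i)=L(f_i')=1000$. For $j\ne i$, the distances from $W_i$ to $r$, $u_j$ and $\{f_j,f_j'\}$ are $4$, $5$ and $7$, respectively.

\emph{Uniform hard capacities.} Let every capacity be $1000$. Within distance $4$, the set $W_i$ can be served only by arm $i$ and by $r$. An arm with fewer than two centers sends at least $497$ clients to $r$, so there are at most two such arms. If there is none, we need $20$ centers. Otherwise $r$ is open, and we need at least $1+2\cdot8=17$. So the optimum is at least $5$.

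\emph{Soft capacities.} Let $L(r)=11$ and $L(f_i)=L(f_i')=1000$, and let all other capacities be zero. Within distance $6$, the set $W_i$ can be served only by centers at $f_i$, $f_i'$ and $r$. The centers at $r$ serve at most $16\cdot11<497$ clients in total, so every arm needs two centers. Since $20>16$, the optimum is at least $7$.

\emph{$k$-supplier.} Delete the edges $f_if_i'$, and subdivide each edge $u_ic_i$ by a new vertex $g_i$. The facilities are $r$, of capacity $11$; the vertices $f_i$ and $f_i'$, of capacity $1000$; and the vertices $g_i$, of capacity $1$. All other vertices are clients, and the same LP solution is feasible. Now $d(W_i,\{f_j,f_j'\})=9$ for $j\ne i$. The facilities $r,g_1,\dots,g_{10}$ have total capacity $21<497$. So a solution of value at most $8$ must open all twenty facilities $f_i,f_i'$, and the optimum is at least $9$.
\end{proof}

\section{Future Directions}\label{sec:future}

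For $k$-center with arbitrary hard capacities, the integrality gap is still known only to lie between $7$ and $9$. Claim~\ref{cl:soft} shows where the difficulty lies. When the vertex $z$ in its proof is the common neighbor $f$, the claim relies on a facility of high capacity adjacent to $f$. Many anchors, processed at different times, may need that same facility. The blocks of Section~\ref{sec:supplier} avoid this by treating any two clients with a common neighbor as adjacent, at the price of two more edges in the longest assignment. We do not know how to get the benefits of both, even for a factor of $8$.

For the three problems studied here, Theorem~\ref{thm:gap} shows that further progress needs a better lower bound on the optimum. Additional preprocessing, as used in~\cite{ABS13} for capacities in $\{0,L\}$, is one possibility. Another is to add, for sets $U$ of clients, the valid inequalities $\sum_{f\in N(U)}y_f\ge\lceil|U|/\max_{f\in N(U)}L(f)\rceil$, which make all three instances of Section~\ref{sec:gaps} infeasible.

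\end{document}
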